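# Calabi products by separation of variables: a short proof of the Hu–Li–Vrancken theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Li and Vrancken characterised Calabi products of hyperbolic affine spheres by conditions on the difference tensor $K$. We give a short proof that treats their two cases, two spheres or a sphere and a point, at once. The immersion and its conormal satisfy linear ordinary differential equations with constant coefficients. Pairing the solutions and comparing exponentials splits the ambient space. The proof also shows that their hypothesis $K(V,W)=0$ is redundant.

## 1. Introduction

Let $\phi:M^n\to\mathbb R^{n+1}$ be a hyperbolic affine sphere with positive definite affine metric $h$ and difference tensor $K_XY=K(X,Y)$. All data are smooth. Call $\phi$ *normalised* if its centre is $0$ and its mean curvature is $-1$. The points $\pm1\in\mathbb R$ count as normalised spheres of dimension $0$.

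For integers $r,s\ge0$ with $n=r+s+1$, put
$$
\alpha=\frac{r+1}{n+1},\qquad \beta=\frac{s+1}{n+1}.
$$
The *Calabi product* [2] of normalised spheres $\psi_1,\psi_2$ of dimensions $r,s$ is
$$
(t,x,y)\longmapsto\Big(\sqrt\alpha\,e^{t\sqrt{\beta/\alpha}}\,\psi_1(x),\ \sqrt\beta\,e^{-t\sqrt{\alpha/\beta}}\,\psi_2(y)\Big).\tag{1}
$$
Replacing the leading coefficients $\sqrt\alpha,\sqrt\beta$ by other positive constants, as in [4], gives a linearly equivalent immersion. Step 5 below shows that our choice gives mean curvature $-1$.

**Theorem.** *Let $\phi:M^n\to\mathbb R^{n+1}$ be a normalised hyperbolic affine sphere. Suppose there are a unit vector field $T$, an orthogonal splitting $T^\perp=\mathcal A\oplus\mathcal B$ into distributions of ranks $r,s\ge0$, and numbers $a>0>b$ with $ab=-1$, such that*
$$
K_TT=(a+b)T,\qquad K_T|_{\mathcal A}=a\,\mathrm{Id},\qquad K_T|_{\mathcal B}=b\,\mathrm{Id}.\tag{2}
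$$
*Then near every point, up to a volume-preserving linear map, $\phi$ is the Calabi product (1) of normalised hyperbolic affine spheres of dimensions $r$ and $s$.*

This contains both main theorems of Hu, Li and Vrancken [4], whose numbering we take from the arXiv version. They allow any mean curvature $\lambda<0$ and write $\lambda_1,\lambda_2,\lambda_3$ for the eigenvalues of $K_T$. Normalising by a translation and a homothety multiplies $h$ by $|\lambda|$ and leaves $K$ unchanged, so it divides each $\lambda_i$ by $\sqrt{|\lambda|}$. Changing the sign of $T$ if necessary makes $\lambda_2>0$. Then:

- Their Theorem 1, on a sphere and a point, is the case $s=0$, $a=\lambda_2$, $b=\lambda_1-\lambda_2$.
- Their Theorem 2, on two spheres, is the case $r,s>0$, $a=\lambda_2$, $b=\lambda_3$, under the additional hypothesis $K(\mathcal A,\mathcal B)=0$.

As in [4], the decomposition is local, since the hypotheses pass to open subsets. Section 4 gives the global form for complete simply connected $M$, and also recovers Theorem 3 of [4].

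### Previous work

The proof of Theorem 2 in [4] has four stages.

1. Six groups of relations among the connection coefficients of the three distributions are imported from three lemmas of [1].
2. Two curvature lemmas in adapted frames, combined with these relations, show that the distributions are parallel.
3. The local de Rham theorem splits the metric.
4. The Gauss formula of each factor is computed, which places it in a linear subspace, and its apolarity is checked.

Theorem 1 is proved separately.

Cheng, Hu and Moruz [3, Theorems 3.1 and 3.3] extend both theorems to centroaffine hypersurfaces by the same method. They keep the hypothesis $K(\mathcal A,\mathcal B)=0$ and refer to [4] for stages 1 and 2. They credit an earlier centroaffine decomposition theorem to Li and Wang [5]. X. Li [6] characterises Calabi products with any number of factors, but assumes a Riemannian product decomposition from the start. I know of no proof of the theorems of [4] by a different route.

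### What is new

We use the conormal map $\nu$ alongside $\phi$. This allows two short arguments, which replace stages 1–3 and the construction of the subspaces.

- Along a trajectory of $T$, the squared length of a flow-invariant field is both a polynomial and a sum of exponentials. Hence it is constant, and $T$ is parallel (Step 3).
- The cross terms in the identity $\langle\nu,\phi\rangle=1$ vanish. Their variables are separated, so this splits $\mathbb R^{n+1}$ directly (Step 4).

The Codazzi and Gauss equations are each used once. We compute no connection coefficients between $\mathcal A$ and $\mathcal B$. We need neither the de Rham theorem nor the fundamental theorem of affine hypersurfaces. The condition $K(\mathcal A,\mathcal B)=0$ becomes a conclusion, which to my knowledge is also new.

The two identities of Step 1 and the maps $p,q$ of Step 2 already occur in [4]. They are derived here from scratch.

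## 2. Standard formulas

This section is textbook material; see [8]. Let $\phi:M^n\to\mathbb R^{n+1}$ be a *centroaffine* immersion, meaning that the position vector is transversal. Write $X\phi=d\phi(X)$. The centroaffine metric $h$ is defined by $XY\phi\equiv h(X,Y)\phi$ modulo the tangent space.

Suppose $h$ is positive definite, with Levi-Civita connection $\nabla$ and curvature $R$. The difference tensor is defined by
$$
XY\phi=d\phi(\nabla_XY+K_XY)+h(X,Y)\,\phi.\tag{3}
$$
We use three facts.

- **Codazzi equations.** The tensors $h(K_XY,Z)$ and $h((\nabla_UK)(X,Y),Z)$ are totally symmetric.
- **Gauss equation.** $R(X,Y)Z=h(X,Z)Y-h(Y,Z)X-[K_X,K_Y]Z$.
- **Volume condition.** The immersion is a normalised hyperbolic affine sphere if and only if the coordinate-independent function
$$
\rho(\phi)=\frac{\det(\phi,\partial_1\phi,\dots,\partial_n\phi)^2}{\det(h_{ij})}
$$
equals $1$. In that case $h$ and $K$ are its affine metric and difference tensor, and $\operatorname{tr}K_X=0$ (apolarity).

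The *conormal* $\nu:M\to(\mathbb R^{n+1})^*$ is defined by $\langle\nu,\phi\rangle=1$ and $\langle\nu,X\phi\rangle=0$. Differentiating these relations gives
$$
\langle X\nu,\phi\rangle=0,\qquad \langle X\nu,Y\phi\rangle=-h(X,Y).\tag{4}
$$
In particular, at each point $\nu$ and its first derivatives span $(\mathbb R^{n+1})^*$. The conormal satisfies (3) with $K$ replaced by $-K$:
$$
XY\nu=d\nu(\nabla_XY-K_XY)+h(X,Y)\,\nu.\tag{5}
$$
Indeed, both sides take the value $h(X,Y)$ on $\phi$. They also agree on $Z\phi$, because
$$
\langle XY\nu,Z\phi\rangle=-Xh(Y,Z)+h(Y,\nabla_XZ+K_XZ)=-h(\nabla_XY-K_XY,Z).
$$

## 3. Proof of the theorem

Put $c=a+b$ and $\delta=a-b\ne0$. We work near a fixed point of $M$.

### Step 1. We have $\nabla_TT=0$ and $R(\,\cdot\,,T)T=0$

Differentiating $K(T,T)=cT$ gives
$$
(\nabla_XK)(T,T)=(c-2K_T)\nabla_XT.\tag{6}
$$
Here $\nabla_XT\in T^\perp$, and $c-2K_T$ acts invertibly on $T^\perp$, with eigenvalues $\pm\delta$. In particular (6) is orthogonal to $T$, so by Codazzi
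$$
h((\nabla_TK)(T,T),X)=h((\nabla_XK)(T,T),T)=0
$$
for every $X$. Taking $X=T$ in (6) now gives $\nabla_TT=0$.

For $X\perp T$, the Gauss equation gives
$$
R(X,T)T=(K_T^2-cK_T-1)X.\tag{7}
$$
The right side is $(K_T-a)(K_T-b)X=0$.

### Step 2. Integration along $T$

By Step 1, equations (3) and (5) give
$$
TT\phi=c\,T\phi+\phi,\qquad TT\nu=-c\,T\nu+\nu.
$$
The characteristic roots are $a,b$ and $-a,-b$ respectively. So for any local function $t$ with $Tt=1$,
$$
\phi=e^{at}p+e^{bt}q,\qquad \nu=e^{-at}p^*+e^{-bt}q^*,\tag{8}
$$
where the vectors $p,q$ and the covectors $p^*,q^*$ are constant along the trajectories of $T$. Explicitly,
$$
p=e^{-at}\,\frac{T\phi-b\phi}{a-b},\qquad p^*=e^{at}\,\frac{-T\nu-b\nu}{a-b},\tag{9}
$$
and $q,q^*$ are obtained by exchanging $a$ and $b$.

### Step 3. The field $T$ is parallel

Take coordinates $(t,z_1,\dots,z_{n-1})$ with $T=\partial_t$. Let $Y=\partial_{z_i}$ and $f=h(Y,Y)$, and let primes denote $t$-derivatives. By (4) and (8),
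$$
f=-\big\langle e^{-at}Yp^*+e^{-bt}Yq^*,\ e^{at}Yp+e^{bt}Yq\big\rangle .
$$
On each trajectory this is a linear combination of $1,e^{\delta t},e^{-\delta t}$. Hence $f'''=\delta^2f'$.

On the other hand, $[T,Y]=0$ and Step 1 give
$$
\nabla_T\nabla_TY=\nabla_T\nabla_YT=R(T,Y)T=0.
$$
Thus $f''=2|\nabla_TY|^2$ and $f'''=0$. Comparing, we get $f'=0$. Then $f''=0$, so $\nabla_YT=\nabla_TY=0$. This holds for every $i$, and $\nabla_TT=0$. Therefore $\nabla T=0$.

### Step 4. The ambient space splits

The form $h(T,\cdot)$ is now closed, so we may use (8) with a function $t$ satisfying $dt=h(T,\cdot)$. For $X\perp T$ we have $Xt=0$, and (3) and (5) reduce to
$$
XT\phi=d\phi(K_TX),\qquad XT\nu=-d\nu(K_TX).
$$
Let $\pi_{\mathcal A},\pi_{\mathcal B}$ be the orthogonal projections of $TM$ onto $\mathcal A,\mathcal B$. On $T^\perp$ we have $(K_T-b)/(a-b)=\pi_{\mathcal A}$. Differentiating (9) and its counterpart for $q,q^*$ therefore gives
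$$
\begin{aligned}
dp&=e^{-at}\,d\phi\circ\pi_{\mathcal A}, &\qquad dp^*&=e^{at}\,d\nu\circ\pi_{\mathcal A},\\
dq&=e^{-bt}\,d\phi\circ\pi_{\mathcal B}, & dq^*&=e^{bt}\,d\nu\circ\pi_{\mathcal B}.
\end{aligned}\tag{10}
$$
These identities hold on $T$ too, where both sides vanish.

By (10), we can choose $r$ components $x_1,\dots,x_r$ of $p$ whose differentials are independent on $\mathcal A$. These differentials vanish on $T$ and $\mathcal B$. Choose $s$ components $y_1,\dots,y_s$ of $q$ in the same way. Then $(t,x,y)$ is a chart in which $T=\partial_t$, the $\partial_{x_i}$ span $\mathcal A$, and the $\partial_{y_j}$ span $\mathcal B$. On a coordinate box, (10) shows that $p,p^*$ depend only on $x$, and $q,q^*$ only on $y$.

The identity $\langle\nu,\phi\rangle=1$ now reads
$$
\langle p^*,p\rangle+\langle q^*,q\rangle+e^{-\delta t}\langle p^*(x),q(y)\rangle+e^{\delta t}\langle q^*(y),p(x)\rangle=1 .
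$$
The functions $1,e^{\delta t},e^{-\delta t}$ are linearly independent, so
$$
\langle p^*(x),q(y)\rangle=\langle q^*(y),p(x)\rangle=0\qquad\text{for all }x,y.
$$
Let $E$ be the span of all the $p(x)$, and $F$ the span of all the $q(y)$. A vector in $E\cap F$ is annihilated by every $p^*(x)$ and every $q^*(y)$. It is then annihilated by $\nu$ and its derivatives, so it is zero.

At each point, the $n+1$ vectors $p,\partial_{x_i}p,q,\partial_{y_j}q$ span $\mathbb R^{n+1}$, because their span contains $\phi$ and its first derivatives. Hence $\mathbb R^{n+1}=E\oplus F$, and $(p,\partial_xp)$ and $(q,\partial_yq)$ are bases of $E$ and $F$. Thus $p$ and $q$ are centroaffine hypersurfaces of $E$ and $F$. After a volume-preserving linear map,
$$
\phi=\big(e^{at}p(x),\,e^{bt}q(y)\big)\in\mathbb R^{r+1}\times\mathbb R^{s+1}.\tag{11}
$$

### Step 5. The factors are affine spheres

Apolarity gives $(r+1)a+(s+1)b=0$. Together with $ab=-1$, this yields
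$$
a=\sqrt{\beta/\alpha},\qquad b=-\sqrt{\alpha/\beta},\qquad \alpha=-b/\delta,\qquad \beta=a/\delta,\qquad \delta^2\alpha\beta=1.
$$
Write $p=\sqrt\alpha\,\psi_1$ and $q=\sqrt\beta\,\psi_2$, so that (11) has the form (1). Let $h_1,h_2$ be the centroaffine metrics of $\psi_1,\psi_2$, which are also those of $p,q$. Modulo the tangent space of $\phi$, equation (9) gives $e^{at}p\equiv\alpha\phi$. Hence
$$
\partial_{x_i}\partial_{x_j}\phi\equiv (h_1)_{ij}\,e^{at}p\equiv\alpha\,(h_1)_{ij}\,\phi,
$$
and similarly in $y$. Since $T,\mathcal A,\mathcal B$ are mutually orthogonal,
$$
h=dt^2+\alpha h_1+\beta h_2.\tag{12}
$$
In particular $h_1$ and $h_2$ are positive definite.

Next, $\phi\wedge\partial_t\phi=-\delta e^{(a+b)t}\,p\wedge q$. Therefore
$$
\det(\phi,\partial\phi)^2=\delta^2\alpha^{r+1}\beta^{s+1}\det(\psi_1,\partial_x\psi_1)^2\det(\psi_2,\partial_y\psi_2)^2,
$$
where the exponentials cancel because $(r+1)a+(s+1)b=0$. Dividing by $\det h=\alpha^r\beta^s\det h_1\det h_2$ gives
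$$
\rho(\phi)=\rho(\psi_1)(x)\cdot\rho(\psi_2)(y).\tag{13}
$$
Since $\rho(\phi)=1$, the two factors are positive constants with product $1$.

Finally, choose $k,l>0$ with $k^{2r+2}\rho(\psi_1)=l^{2s+2}\rho(\psi_2)=1$. The map $\operatorname{diag}(kI_{r+1},\,lI_{s+1})$ has determinant $1$. It replaces $\psi_1,\psi_2$ by $k\psi_1,l\psi_2$, which satisfy $\rho=1$ and so are normalised hyperbolic affine spheres. This includes the case $s=0$, where $\rho(l\psi_2)=1$ says that $l\psi_2=\pm1$, and likewise $r=0$. $\blacksquare$

## 4. Complements

None of the following is needed for the proof above.

**The omitted hypothesis.** For $V\in\mathcal A$ and $W\in\mathcal B$, Step 3 and the Gauss equation give
$$
0=R(V,W)T=(a-b)K(V,W).
$$
So the hypothesis $K(V,W)=0$ in [4, Theorem 2] follows from the other hypotheses.

**Variable eigenvalues.** One may allow $a$ and $b$ in (2) to be functions. The computation at the start of Step 5 is pointwise and shows that they are constant.

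**The global form.** Suppose $(M,h)$ is complete and simply connected. Then $t$, and hence $p,q,p^*,q^*$, are globally defined. By (12) the three distributions are parallel, so the global de Rham theorem gives $M=\mathbb R\times M_1\times M_2$. Steps 4 and 5 apply with this product in place of the coordinate box, and (1) holds on all of $M$.

**Parallel cubic form.** The following corollary contains [4, Theorem 3].

**Corollary.** *Let $\phi$ be a normalised hyperbolic affine sphere with $\nabla K=0$. Suppose that $T$ is a unit vector field with $K_TT=cT$ for a constant $c$, and that $c/2$ is nowhere an eigenvalue of $K_T$ on $T^\perp$. Then $\phi$ is locally a Calabi product of hyperbolic affine spheres with parallel cubic form. Their dimensions are the multiplicities on $T^\perp$ of the two roots of $z^2-cz-1$ as eigenvalues of $K_T$.*

*Proof.* Identities (6) and (7) use only $K_TT=cT$. By (6), $\nabla T=0$. Hence $R(\,\cdot\,,T)T=0$, and by (7) every eigenvalue of $K_T$ on $T^\perp$ is one of the roots $a>0>b$ of $z^2-cz-1$. So the theorem applies.

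By (12), $\nabla$ is the product connection. Comparing (3) for $\phi$ and for $p$ in (11) shows that the difference tensor of $\psi_1$ is $\pi_{\mathcal A}K|_{\mathcal A\times\mathcal A}$. This tensor is parallel because $K$ and $\mathcal A$ are. The same holds for $\psi_2$. $\blacksquare$

**Attribution.** Splitting the ambient space by the spans of the factors, as in Step 4, is analogous to the proof of Moore's lemma on isometric immersions of Riemannian products [7]. Here the pairing with the conormal takes the place of the Euclidean inner product.
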